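\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{assumption*}{Assumptions on the memory kernel}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\textup{d}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bP}{\boldsymbol{\Psi}}
\newcommand{\jx}{\langle\xi\rangle}

\title[Decay of nonlinear sound waves: a short proof]{Global decay of nonlinear sound waves\\ in inviscid relaxing media: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Jordan--Moore--Gibson--Thompson equation with type I memory describes nonlinear sound in media with thermal and molecular relaxation. In the critical, inviscid case, its linearization decays only at the cost of derivatives. Nikoli\'c and Said-Houari proved global existence and decay for small data in $\R^n$, $n\geq3$, by a time-weighted energy method. We give a short, self-contained proof of their theorem. One time-dependent Fourier weight records both the diffusive decay and the loss of regularity, and the norm it defines satisfies a product estimate whose constant is integrable in time. A single contraction then gives the solution together with its decay. The argument also lowers the regularity requirement from $s\geq[3n/2]+5$ to $s>n/2+1$.
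\end{abstract}

\maketitle

\section{Introduction}

Sound in a bubbly liquid or a reacting gas mixture loses energy through relaxation, even when viscosity is negligible. A model for such waves is the Jordan--Moore--Gibson--Thompson (JMGT) equation with memory,
\begin{equation}\label{JMGT}
\tau\psi_{ttt}+\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t+\int_0^t g(r)\Delta\psi(t-r)\dd r=\left(k\psi_t^2+|\nabla\psi|^2\right)_t,
\end{equation}
in the critical case
\[b=\tau c^2.\]
Here the memory is the only source of damping, and it is weak at high frequencies: a linear mode decays at the rate $|\xi|^2/(1+|\xi|^2)^2$. This behavior is known as \emph{regularity loss}.

Nikoli\'c and Said-Houari \cite{NS} proved that small, smooth data nevertheless give global solutions in $\R^n$, $n\geq3$, which decay at the rates of the heat equation. Their proof uses a hierarchy of time-weighted energies, commutator estimates at each order, and an induction over the weights. A bootstrap argument couples these to separate decay estimates and to a local existence theory.

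The purpose of this paper is to prove the same theorem more simply. The starting point is that \eqref{JMGT} is semilinear: its right-hand side is a quadratic form in the components of
\[u=(\nabla\psi,\nabla\psi_t,\psi_t,\psi_{tt}),\]
and the linear flow preserves the Sobolev regularity of $u$. Derivatives are lost only when one asks for decay. We build this exchange into a single Fourier weight,
\begin{equation}\label{W}
W_t(\xi)=|\xi|^m+(1+t)^{n/4}+(1+t)^{m/2}\min\{1,|\xi|\}^{m-n/2},
\end{equation}
where $m$ is the Sobolev order of $u$. Since $W_t$ is nondecreasing in $|\xi|$ and grows by a bounded factor when $\xi$ is doubled, the norm $\|W_t\hat u\|_{L^2}$ behaves well under products. The constant in the product estimate is $\|1/W_t\|_{L^2}$, which is integrable in time. The contraction principle therefore applies on all of $[0,\infty)$, and the estimates of \cite{NS} follow from the resulting bound.

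The paper is arranged as follows. Section~\ref{Sec:Model} reviews the model and earlier work, and Section~\ref{Sec:Main} states the theorem. Section~\ref{Sec:Linear} states one linear estimate and establishes the properties of the weight. The theorem is deduced in Section~\ref{Sec:Proof}, and the linear estimate is proved in Section~\ref{Sec:Energy}. No result from the literature on \eqref{JMGT} is used in the proofs.

\section{Relaxing acoustic media and related work}\label{Sec:Model}

In \eqref{JMGT}, $\psi$ is the acoustic velocity potential, $c>0$ the speed of sound, $\tau>0$ the thermal relaxation time, and $b-\tau c^2$ the sound diffusivity; see \cite{Jordan} for the model without memory. The kernel $g$ accounts for molecular relaxation. Memory that acts on $\psi$ alone is said to be of type I \cite{LW}. The survey \cite{Kaltenbacher} describes the wider literature.

For the linear equation in the critical case, Dell'Oro, Lasiecka, and Pata \cite{DLP} showed that exponential stability fails whenever the spatial operator is unbounded. Bounadja and Said-Houari \cite{BS} obtained the regularity-loss estimate in $\R^n$ by an energy method in Fourier space. Section~\ref{Sec:Energy} is a condensed version of these arguments with a source term added. Its energy comes from \cite{DLP}, and its cross terms are those of \cite{BS,NS}, two of which we treat as one product.

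For the nonlinear equation in $\R^n$, the subcritical case $b>\tau c^2$ is treated in \cite{NS2}. To our knowledge, the only earlier proof in the critical case is that of \cite{NS}, which adapts the weights with negative exponents of Hosono and Kawashima \cite{HK} and Ide and Kawashima \cite{IK}.

Two ideas behind our approach have precedents. Liu and Kawashima \cite{LK} solved a semilinear plate equation of regularity-loss type by contraction in a family of time-weighted Sobolev norms. Time-dependent Fourier weights that are compatible with products are familiar from the Gevrey estimates of Foias and Temam \cite{FT}. Our contribution is the weight \eqref{W}, which replaces the whole family of norms, and its use for \eqref{JMGT}.

\section{Preliminaries and the main result}\label{Sec:Main}

We work under the hypotheses of \cite{NS}.

\begin{assumption*}\leavevmode
\begin{enumerate}
\item[(G1)] $g\in W^{1,1}(0,\infty)$, and $g'$ is locally absolutely continuous on $(0,\infty)$.
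\item[(G2)] $g\geq0$, and $\gamma:=\int_0^\infty g\dd r$ satisfies $0<\gamma<c^2$. We set $c_g^2=c^2-\gamma$.
\item[(G3)] $g'\leq-\zeta g$ for some $\zeta>0$.
\item[(G4)] $g''\geq0$ almost everywhere.
\end{enumerate}
\end{assumption*}

In \cite{NS}, $g'$ is called ``almost continuous''. We read this as absolutely continuous, so that (G4) is the convexity assumption of \cite{DLP}. We use (G4) only through the fact that $-g'$ is nonincreasing.

Extend $\psi$ by zero to negative times and introduce the history variable of Dafermos \cite{Dafermos},
\begin{equation}\label{eta}
\eta(t,r)=\psi(t)-\psi(t-r),\qquad r>0.
\end{equation}
It solves $\eta_t+\eta_r=\psi_t$ with $\eta|_{r=0}=0$ and $\eta|_{t=0}=\psi|_{t=0}$. The Cauchy problem becomes
\begin{equation}\label{system}
\begin{cases}
\psi_t=v,\qquad v_t=w,\\[1mm]
\tau w_t+w=c_g^2\Delta\psi+\tau c^2\Delta v+\displaystyle\int_0^\infty g(r)\Delta\eta(r)\dd r+F,\\[2mm]
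(\psi,v,w)|_{t=0}=(\psi_0,\psi_1,\psi_2),
\end{cases}
\end{equation}
where
\[F=F(u)=k_1vw+k_2\nabla\psi\cdot\nabla v,\qquad u=(\nabla\psi,\nabla v,v,w).\]
We allow any real $k_1$ and $k_2$. Equation \eqref{JMGT} has $(k_1,k_2)=(2k,2)$, and the first-order system in \cite{NS} is written with $(2k,2k)$.

By a \emph{solution} we mean a vector $\bP=(\psi,v,w,\eta)$ that satisfies \eqref{eta} and \eqref{system} in the sense of distributions, with $u$ continuous in time with values in $H^\ell(\R^n)$ for some $\ell>n/2$. This class contains the mild solutions of \cite{NS}.

\subsection{Notation}
We write $A\lesssim B$ if $A\leq CB$, where $C$ is independent of time, frequency, and the data. We write $A\sim B$ if $A\lesssim B\lesssim A$. A hat denotes the Fourier transform in space, and
\[
\jx=(1+|\xi|^2)^{1/2},\qquad \rho=\frac{|\xi|^2}{\jx^4}\leq\frac14,\qquad T=T_t=(1+t)^{1/2}.
\]

\subsection{The main result}
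Let $\bU=(v+\tau w,\nabla(\psi+\tau v),\nabla v)$, and denote the initial values of $\bP$ and $\bU$ by $\bP_0$ and $\bU_0$. With their terms regrouped, the norm and seminorm of \cite{NS} are
\begin{align*}
|||\bP|||_{H^s}^2&=\|\bU\|_{H^{s-1}}^2+\|\nabla\bU\|_{H^s}^2+\|w\|_{H^{s-1}}^2+I_s(\eta),\\
|\bP|_{\mathbf H^s}^2&=\|\nabla\bU\|_{H^{s-1}}^2+\|\nabla v\|_{H^{s-1}}^2+\|w\|_{H^{s-1}}^2+I_s(\eta),
\end{align*}
where $I_s(\eta)=\int_0^\infty(-g')\left(\|\nabla\eta\|_{H^{s-1}}^2+\|\Delta\eta\|_{H^s}^2\right)\textup{d}r$. The weighted norms are
\begin{align*}
\|\bP\|_{\mathbb E,t}^2&=\sum_{i=0}^{[\frac{s-1}2]}\sup_{0\leq\sigma\leq t}(1+\sigma)^{i-\frac12}|||\nabla^i\bP(\sigma)|||_{H^{s-2i}}^2,\\
\|\bP\|_{\mathbb D,t}^2&=\sum_{i=0}^{[\frac{s-1}2]}\int_0^t\left((1+\sigma)^{i-\frac12}|\nabla^i\bP|_{\mathbf H^{s-2i}}^2+(1+\sigma)^{i-\frac32}|||\nabla^i\bP|||_{H^{s-2i}}^2\right)\textup{d}\sigma.
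\end{align*}

\begin{theorem}\label{Thm}
Let $b=\tau c^2$ and $n\geq3$, and assume \textup{(G1)--(G4)}. Let $s>n/2+1$ be an integer and set $s_0=[\frac{2s-n}4]$. There is $\delta_0>0$ such that, whenever
\[\delta:=|||\bP_0|||_{H^s}+\|\bU_0\|_{L^1}\leq\delta_0,\]
problem \eqref{system} has a unique global solution. It satisfies $u\in C([0,\infty);H^{s+1})$ and, for all $t\geq0$,
\begin{subequations}
\begin{alignat}{2}
\|\bP\|_{\mathbb E,t}^2+\|\bP\|_{\mathbb D,t}^2&\lesssim\delta^2,\label{estE}\\
\|\nabla^j\bU(t)\|_{L^2}+\|\nabla^jv(t)\|_{L^2}&\lesssim\delta(1+t)^{-n/4-j/2},&\qquad&0\leq j\leq s_0,\label{estU}\\
\|\nabla^jw(t)\|_{L^2}&\lesssim\delta(1+t)^{-n/4-1/2-j/2},&&0\leq j\leq s_0-1.\label{estw}
\end{alignat}
\end{subequations}
\end{theorem}

\subsection{Discussion of the main result}
\begin{itemize}
\item Theorem~\ref{Thm} contains \cite[Theorem 3.1]{NS}, which assumes $s\geq[3n/2]+5$ and gives the bound on $v$ for $j\leq s_0-1$. In three dimensions, the requirement drops from $s\geq9$ to $s\geq3$.
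\item The proof gives more than \eqref{estE}. By \eqref{stronger} below, the norm $|||\bP(t)|||_{H^s}$ stays bounded, whereas \eqref{estE} would let it grow like $t^{1/4}$.
\item The rate for $\bU$ is called optimal in \cite{NS} by comparison with the linear problem without memory. Remark~\ref{Rem:Sharp} supplies a matching lower bound.
\end{itemize}

\section{The linearized problem and a time-dependent weight}\label{Sec:Linear}

From now on, $m=s+1$. Regard $F$ as a given source, continuous in time with values in $L^1$. For each $\xi\neq0$, the Fourier transform of \eqref{system} reads $\hat\psi'=\hat v$, $\hat v'=\hat w$, and
\begin{equation}\label{mode}
\tau\hat w'+\hat w=\hat F-|\xi|^2\left(c_g^2\hat\psi+\tau c^2\hat v+\int_0^\infty g\hat\eta\dd r\right).
\end{equation}
This is a linear Volterra equation in $t$ with a continuous source. By Picard iteration, it has a unique solution $\hat\psi(\cdot,\xi)\in C^3[0,\infty)$. We measure the size and the dissipation of this mode by
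\[
Z^2=|\hat u|^2+|\xi|^2h^2,\qquad D=\rho Z^2+\jx^{-4}|\hat w|^2+|\xi|^2h^2,
\]
where $h^2=\int_0^\infty(-g')|\hat\eta|^2\dd r$ and $Z,h\geq0$.

\begin{proposition}\label{Prop}
There is $\kappa>0$ such that every solution of \eqref{mode} satisfies
\begin{equation}\label{pointwise}
Z(t)\lesssim e^{-t/\tau}|\hat\psi_1|+e^{-\kappa\rho t}|\hat\bU_0|+\int_0^te^{-\kappa\rho(t-\sigma)}|\hat F(\sigma)|\dd\sigma.
\end{equation}
Moreover, there is a locally absolutely continuous function $\mathcal L\sim Z^2$ such that
\begin{equation}\label{Lyapunov}
\mathcal L'+\kappa D\leq C|\hat F|Z\qquad\text{for almost every }t.
\end{equation}
\end{proposition}

The proof is given in Section~\ref{Sec:Energy}. To connect $Z$ and $D$ with the norms in the theorem, write $\tau\hat w=(\hat v+\tau\hat w)-\hat v$. Considering $|\xi|\leq1$ and $|\xi|\geq1$ separately, we find
\begin{equation}\label{equiv}
Z^2\sim|\hat\bU|^2+|\xi|^2h^2+|\hat v|^2\sim|\hat\bU|^2+|\xi|^2h^2+\jx^{-4}|\hat w|^2.
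\end{equation}
Plancherel's theorem then gives, for $0\leq 2i\leq s-1$,
\begin{equation}\label{dictionary}
|||\nabla^i\bP|||_{H^{s-2i}}^2\sim\int_{\R^n}\rho^i\jx^{2m}Z^2\dd\xi,\qquad
|\nabla^i\bP|_{\mathbf H^{s-2i}}^2\lesssim\int_{\R^n}\rho^i\jx^{2m}D\dd\xi.
\end{equation}
For $i=0$, this uses $\jx^{2s-2}+|\xi|^2\jx^{2s}\sim\jx^{2m}$ and $|\xi|^2\jx^{2s-2}=\rho\jx^{2m}$. Replacing $(\bP,s)$ by $(\nabla^i\bP,s-2i)$ multiplies the integrands by $\rho^i$.

\subsection*{The weighted norm}
With $W_t$ as in \eqref{W}, set
\[\|\phi\|_{W_t}=\|W_t\hat\phi\|_{L^2},\qquad\alpha=\min\{n,\,m-n/2\}.\]
The hypotheses $n\geq3$ and $s>n/2+1$ say precisely that $\alpha>2$, so that \emph{$T^{-\alpha}$ is integrable in time}. From the definition of $W_t$,
\begin{equation}\label{Wsize}
W_t(\xi)\sim\begin{cases}T^{n/2}(1+T|\xi|)^{m-n/2},&|\xi|\leq1,\\(T+|\xi|)^m,&|\xi|\geq1.\end{cases}
\end{equation}
In particular, $\jx^m\lesssim W_t\lesssim T^m\jx^m$.

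\begin{lemma}\label{Lem:W}
Let $0\leq\sigma\leq t$. Then:
\begin{enumerate}
\item[(a)] $\|\phi\chi\|_{W_t}+\|\widehat{\phi\chi}\|_{L^\infty}\lesssim T^{-\alpha}\|\phi\|_{W_t}\|\chi\|_{W_t}$;
\item[(b)] $\|W_te^{-\kappa\rho(t-\sigma)}\hat\phi\|_{L^2}\lesssim\|\phi\|_{W_\sigma}+\|\hat\phi\|_{L^\infty}$;
\item[(c)] $T^{n/2+j}|\xi|^j\lesssim W_t$ for $0\leq j\leq s_0$, and $T^i\rho^{i/2}\jx^m\lesssim W_t$ for $0\leq i\leq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The weight is nondecreasing in $|\xi|$, and $W_t(2\xi)\leq2^mW_t(\xi)$. Hence $W_t(\xi)\leq2^m\left(W_t(\xi-\xi')+W_t(\xi')\right)$. By the Young and Cauchy--Schwarz inequalities,
\[
\|\phi\chi\|_{W_t}\lesssim\|\phi\|_{W_t}\|\hat\chi\|_{L^1}+\|\hat\phi\|_{L^1}\|\chi\|_{W_t}\lesssim\|1/W_t\|_{L^2}\|\phi\|_{W_t}\|\chi\|_{W_t}.
\]
By \eqref{Wsize} and scaling, the $L^2$ norm of $1/W_t$ on $|\xi|\geq1$ is $O(T^{n/2-m})$. On $|\xi|\leq1$ it is $O(T^{-n})$ if $m>n$, again by scaling. If $m\leq n$, it is $O(T^{-n/2})$, and $n/2\geq\alpha$. Thus $\|1/W_t\|_{L^2}\lesssim T^{-\alpha}$. Finally, $W_t\geq T^{n/2}$ gives
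\[\|\widehat{\phi\chi}\|_{L^\infty}\lesssim\|\phi\|_{L^2}\|\chi\|_{L^2}\lesssim T^{-n}\|\phi\|_{W_t}\|\chi\|_{W_t}.\]

(b) If $\sigma\geq t/2$, then $W_t\lesssim W_\sigma$ and we are done. Otherwise $e^{-\kappa\rho(t-\sigma)}\lesssim e^{-\kappa\rho T^2/2}$. For $|\xi|\geq1$ we have $\rho\geq|\xi|^{-2}/4$, so
\[
W_te^{-\kappa\rho T^2/2}\lesssim|\xi|^m(1+T/|\xi|)^me^{-\kappa(T/|\xi|)^2/8}\lesssim|\xi|^m\leq W_\sigma.
\]
For $|\xi|\leq1$ we have $\rho\geq|\xi|^2/4$, so
\[
W_te^{-\kappa\rho T^2/2}\lesssim T^{n/2}(1+T|\xi|)^{m-n/2}e^{-\kappa(T|\xi|)^2/8}.
\]
The $L^2(\R^n)$ norm of the last function is finite and independent of $T$.

(c) We use \eqref{Wsize} and $2j+n/2\leq m$. For $|\xi|\geq1$, the two expressions are bounded by constant multiples of $T^{n/2+j}|\xi|^j$ and $T^i|\xi|^{m-i}$, which are at most $(T+|\xi|)^m$. For $|\xi|\leq1$, the first equals $T^{n/2}(T|\xi|)^j$ with $j\leq m-n/2$. The second is $O((1+T|\xi|)^m)$, and $(1+T|\xi|)^{n/2}\lesssim T^{n/2}$.
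\end{proof}

\section{Proof of the main result}\label{Sec:Proof}

\subsection*{Step I: Existence and uniqueness}
Let $X$ be the Banach space of all $u\in C([0,\infty);H^m(\R^n;\R^{2n+2}))$ with
\[\|u\|_X=\sup_{t\geq0}\|u(t)\|_{W_t}<\infty.\]
For $u\in X$, the source $F=F(u)$ belongs to $C([0,\infty);H^m\cap L^1)$. Solve \eqref{mode} with this source and the given data, and let $\Phi(u)$ be the vector $(\nabla\psi,\nabla v,v,w)$ of the solution. Each mode is continuous in time, so $\Phi(u)\in C([0,\infty);H^m)$ by \eqref{pointwise} and dominated convergence.

Multiply \eqref{pointwise} by $W_t$ and take the $L^2$ norm. By \eqref{dictionary}, the data satisfy
\[\|\psi_1\|_{H^m}+\|\bU_0\|_{H^m}+\|\hat\bU_0\|_{L^\infty}\lesssim\delta.\]
Using $e^{-t/\tau}W_t\lesssim\jx^m$ and Lemma~\ref{Lem:W}(b), and then Lemma~\ref{Lem:W}(a), we obtain
\begin{equation}\label{key}
\begin{aligned}
\|W_tZ(t)\|_{L^2}&\lesssim\delta+\int_0^t\left(\|F(\sigma)\|_{W_\sigma}+\|\hat F(\sigma)\|_{L^\infty}\right)\textup{d}\sigma\\
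&\lesssim\delta+\|u\|_X^2\int_0^\infty T_\sigma^{-\alpha}\dd\sigma.
\end{aligned}
\end{equation}
The difference $\Phi(u)-\Phi(\tilde u)$ has zero data and the source $F(u)-F(\tilde u)$, so the same estimate applies to it. Hence
\[
\|\Phi(u)\|_X\leq C_0\left(\delta+\|u\|_X^2\right),\qquad
\|\Phi(u)-\Phi(\tilde u)\|_X\leq C_0\left(\|u\|_X+\|\tilde u\|_X\right)\|u-\tilde u\|_X.
\]
If $4C_0^2\delta_0<1$, then $\Phi$ is a contraction of the ball $\|u\|_X\leq2C_0\delta$. Its fixed point gives a global solution. By \eqref{key} and Lemma~\ref{Lem:W}(a), this solution satisfies
\begin{equation}\label{bound}
\|W_tZ(t)\|_{L^2}\lesssim\delta,\qquad\|F(t)\|_{W_t}+\|\hat F(t)\|_{L^\infty}\lesssim\delta^2T^{-\alpha}.
\end{equation}

Now let $u$ and $\tilde u$ belong to any two solutions with the same data, both continuous with values in $H^\ell$, $\ell>n/2$. Since $H^\ell$ is an algebra, applying \eqref{pointwise} to the difference gives
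\[
\|(u-\tilde u)(t)\|_{H^\ell}\lesssim\int_0^t\left(\|u\|_{H^\ell}+\|\tilde u\|_{H^\ell}\right)\|u-\tilde u\|_{H^\ell}\dd\sigma.
\]
Gronwall's inequality yields $u=\tilde u$.

\subsection*{Step II: The decay estimates}
By \eqref{bound} and Lemma~\ref{Lem:W}(c),
\begin{equation}\label{decayZ}
\big\||\xi|^jZ(t)\big\|_{L^2}\lesssim\delta T^{-n/2-j},\qquad\|\nabla^jF(t)\|_{L^2}\lesssim\delta^2T^{-n/2-j-\alpha},\qquad0\leq j\leq s_0.
\end{equation}
Since $|\hat\bU|+|\hat v|\lesssim Z$, the first bound proves \eqref{estU}.

By (G3), we have $|\int_0^\infty g\hat\eta\dd r|\lesssim h$. The right-hand side of \eqref{mode} is therefore $O(|\hat F|+|\xi|Z)$. Solving \eqref{mode} for $\hat w$ and using \eqref{decayZ}, we get for $j\leq s_0-1$
\[
\|\nabla^jw(t)\|_{L^2}\lesssim\delta e^{-t/\tau}+\delta\int_0^te^{-(t-\sigma)/\tau}T_\sigma^{-n/2-j-1}\dd\sigma\lesssim\delta T^{-n/2-j-1}.
\]
This is \eqref{estw}.

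\subsection*{Step III: The weighted energy estimate}
Let $0\leq2i\leq s-1$. By \eqref{dictionary}, Lemma~\ref{Lem:W}(c), and \eqref{bound},
\begin{equation}\label{stronger}
(1+t)^i\,|||\nabla^i\bP(t)|||_{H^{s-2i}}^2\lesssim\|W_tZ(t)\|_{L^2}^2\lesssim\delta^2.
\end{equation}
This bounds $\|\bP\|_{\mathbb E,t}$. It also bounds the second term in $\|\bP\|_{\mathbb D,t}$, since $(1+\sigma)^{-3/2}$ is integrable.

For the first term, multiply \eqref{Lyapunov} by $(1+t)^{i-1/2}\rho^i\jx^{2m}$. By Lemma~\ref{Lem:W}(c), this factor is $O(W_t^2)$ and its time derivative is $O(T^{-3}W_t^2)$. Integrate by parts in time, drop the nonnegative term at the final time, and integrate in $\xi$. With \eqref{dictionary}, this gives
\begin{multline*}
\int_0^t(1+\sigma)^{i-1/2}|\nabla^i\bP|_{\mathbf H^{s-2i}}^2\dd\sigma\\
\lesssim\|W_0Z(0)\|_{L^2}^2+\int_0^t\left(T_\sigma^{-3}\|W_\sigma Z\|_{L^2}^2+\|F\|_{W_\sigma}\|W_\sigma Z\|_{L^2}\right)\textup{d}\sigma.
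\end{multline*}
By \eqref{bound}, the right-hand side is $O(\delta^2)$. This proves \eqref{estE} and completes the proof of Theorem~\ref{Thm}.\qed

\section{Energy analysis of a single Fourier mode}\label{Sec:Energy}

It remains to prove Proposition~\ref{Prop}. Fix $\xi\neq0$, write $\lambda=|\xi|$, and omit the hats. The coefficients of \eqref{mode} are real, so we may treat real and imaginary parts separately and assume that all functions are real. Set
\[
z=\psi+\tau v,\quad y=z'=v+\tau w,\quad q=\int_0^\infty g\eta\dd r,\quad p=\int_0^\infty g'\eta\dd r,\quad N=\int_0^\infty g\eta^2\dd r.
\]
By (G3) and the Cauchy--Schwarz inequality, $p^2+q^2+N\lesssim h^2$. Equation \eqref{mode} becomes
\begin{equation}\label{y}
y'=F-\lambda^2(c_g^2\psi+\tau c^2v+q)=F-\lambda^2(c_g^2z+\tau\gamma v+q).
\end{equation}

\begin{lemma}\label{Lem:history}
The functions $q$, $N$, and $h^2$ are locally absolutely continuous, and almost everywhere
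\[q'=\gamma v+p,\qquad N'=2vq-h^2,\qquad(h^2)'\leq-2vp.\]
\end{lemma}

\begin{proof}
Let $*$ denote convolution over $(0,t)$. Then $q=\gamma\psi-g*\psi$ and $N=\gamma\psi^2-2\psi(g*\psi)+g*\psi^2$. There are analogous formulas for $p$ and $-h^2$, with $g'$ and $-g(0)$ in place of $g$ and $\gamma$. Since $\psi\in C^1[0,\infty)$, all these functions are locally absolutely continuous. The two identities follow from $(g*\phi)'=g(0)\phi+g'*\phi$.

For $\epsilon>0$, we have $\eta(t+\epsilon,r+\epsilon)=\eta(t,r)+\psi(t+\epsilon)-\psi(t)$, and $\eta(t+\epsilon,r)=O(\epsilon)$ for $r\leq\epsilon$. As $-g'$ is nonincreasing,
\begin{align*}
h^2(t+\epsilon)&\leq\int_0^\infty(-g'(r))\big(\eta(t,r)+\psi(t+\epsilon)-\psi(t)\big)^2\dd r+O(\epsilon^2)\\
&=h^2(t)-2\epsilon vp+o(\epsilon).\qedhere
\end{align*}
\end{proof}

\subsection*{Step I: The energy}
Define
\[
E=y^2+\lambda^2\left(c_g^2z^2+\int_0^\infty g(\eta+\tau v)^2\dd r+\tau h^2\right).
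\]
The integral equals $N+2\tau vq+\tau^2\gamma v^2$. It controls $v$, because $\tau^2\gamma v^2\leq2\int_0^\infty g(\eta+\tau v)^2\dd r+2N$. Hence $E\sim|\bU|^2+\lambda^2h^2$. By Lemma~\ref{Lem:history}, the derivative of the large parenthesis is at most $2y(c_g^2z+\tau\gamma v+q)-h^2$. Together with \eqref{y}, this gives
\begin{equation}\label{energy}
E'+\lambda^2h^2\leq2Fy.
\end{equation}

\subsection*{Step II: Recovering the dissipation}
Note that $(\psi-\tau v)'y=v^2-\tau^2w^2$. By \eqref{y}, Lemma~\ref{Lem:history}, and Young's inequality,
\begin{align*}
\big((\psi-\tau v)y\big)'&\leq-\tau^2w^2-\tfrac12c_g^2\lambda^2\psi^2+C_1\jx^2(v^2+h^2)+F(\psi-\tau v),\\
(qv)'&=\gamma v^2+pv+qw\geq\tfrac12\gamma v^2-Ch(h+|w|).
\end{align*}
Let $G=(\psi-\tau v)y-2\gamma^{-1}(C_1+1)\jx^2qv$. Then
\[
G'\leq-\tau^2w^2-\tfrac12c_g^2\lambda^2\psi^2-\jx^2v^2+C\jx^2h(h+|w|)+F(\psi-\tau v).
\]
Since $Z^2=w^2+\lambda^2\psi^2+\jx^2v^2+\lambda^2h^2$, Young's inequality gives a constant $a>0$ with
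\[G'+aZ^2\leq C\jx^4h^2+F(\psi-\tau v).\]
From $\rho\leq\lambda$ and $\rho\jx^2\leq\lambda^2$ we get $\rho|\psi-\tau v|\lesssim\sqrt E$ and $\rho|G|\lesssim E$. Also, $\rho\jx^4=\lambda^2$. For a small $\epsilon>0$ independent of $\xi$, the functional $L=E+\epsilon\rho G$ therefore satisfies $L\sim E$ and, by \eqref{energy},
\begin{equation}\label{L}
L'+\epsilon a\rho Z^2+\tfrac12\lambda^2h^2\leq C|F|\sqrt L.
\end{equation}

\subsection*{Step III: The components $v$ and $w$}
Since $L\lesssim Z^2$, inequality \eqref{L} gives $L'+2\kappa\rho L\leq C|F|\sqrt L$ for some $\kappa\in(0,1/\tau]$. Moreover, $E(0)\lesssim|\bU_0|^2$, because $h^2(0)=g(0)\psi_0^2$. By Gronwall's inequality,
\begin{equation}\label{B}
\sqrt{E(t)}\lesssim B(t):=e^{-\kappa\rho t}|\bU_0|+\int_0^te^{-\kappa\rho(t-\sigma)}|F(\sigma)|\dd\sigma.
\end{equation}
For $\sigma\leq t$ we have $|y(\sigma)|\lesssim B(\sigma)\leq e^{(t-\sigma)/(4\tau)}B(t)$. Solving $\tau v'+v=y$, we find
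\[|v(t)|\lesssim e^{-t/\tau}|\psi_1|+B(t).\]
By \eqref{equiv}, $Z\lesssim\sqrt E+|v|$, and \eqref{pointwise} follows.

Finally, multiplying \eqref{mode} by $2w$ gives $\tau(w^2)'+w^2\leq C\lambda^2Z^2+2Fw$. Add $\epsilon'\jx^{-4}$ times this inequality to \eqref{L}, with $\epsilon'>0$ so small that $C\epsilon'\leq\epsilon a/2$. After decreasing $\kappa$, we obtain \eqref{Lyapunov} for
\[\mathcal L=L+\epsilon'\tau\jx^{-4}w^2.\]
By \eqref{equiv}, $\mathcal L\sim Z^2$. This proves Proposition~\ref{Prop}.\qed

\begin{remark}[Sharpness]\label{Rem:Sharp}
Consider the solution from Theorem~\ref{Thm} and let $\lambda\leq1$. By \eqref{bound}, \eqref{B}, and \eqref{L}, we have $E\lesssim\delta^2$ and $\int_0^\infty\lambda^2(|\hat v|^2+h^2)\dd t\lesssim\delta^2$. Thus \eqref{y} describes a harmonic oscillator of frequency $c_g\lambda$ whose forcing has $L^1(0,t)$ norm at most $C_2(\delta^2+\delta\lambda\sqrt t)$. Consequently,
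\[
\left(|\hat y(t,\xi)|^2+c_g^2\lambda^2|\hat z(t,\xi)|^2\right)^{1/2}\geq|\hat y(0,\xi)|-C_2(\delta^2+\delta\lambda\sqrt t).
\]
Suppose that $|\hat y(0,0)|>C_2\delta^2$. This holds for all small nonzero multiples of any data with $\int(\psi_1+\tau\psi_2)\dd x\neq0$. Since $\hat y(0,\cdot)$ is continuous, there is $\theta>0$, independent of $t$, such that $|\hat\bU(t,\xi)|\geq\theta$ for $|\xi|\leq\theta/T$. Hence $\|\nabla^j\bU(t)\|_{L^2}$ is bounded below by a positive multiple of $(1+t)^{-n/4-j/2}$.
\end{remark}

\section*{Conclusion and outlook}

Global existence and decay for the critical JMGT equation with type I memory follow from one estimate for a single Fourier mode and one product estimate for the weight $W_t$. The contraction uses only the bound \eqref{pointwise} and the fact that the nonlinearity is a quadratic form in $u$.

The argument does not reach dimensions $n\leq2$, where $T^{-\alpha}$ is no longer integrable; there one would need more of the structure of the nonlinearity. It is also natural to ask whether a similar weight applies to the critical JMGT equation with a weak damping term in place of memory. That equation loses regularity as well, and its global behavior was left open in \cite{CLL}.

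\end{document}
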